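\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Adm}{\mathcal{H}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\val}{\operatorname{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{notations}[lemma]{Notations}

\title{Indivisible ages and their representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The age of a relational structure is indivisible if, whenever the structure is split into two parts, one part has the same age as the whole. We show that an indivisible age of finite signature need not be the age of an indivisible structure: there is a counterexample made of $4$-uniform hypergraphs. There is no counterexample of arity at most three, and none among the ages of $\aleph_0$-categorical structures.
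\end{abstract}

\maketitle

\section*{Introduction}

A relational structure $M$ is \emph{indivisible} if every colouring of its elements with two colours admits a monochromatic copy of $M$. The \emph{age} of $M$ is the class of finite structures which embed into $M$, and $M$ is a \emph{representative} of this class. These notions are due to Fra\"\i ss\'e \cite{Fra}. An age is \emph{indivisible} if it has the Ramsey property for colourings of points. By compactness, the age of an indivisible structure is indivisible. The passage from the finite to the infinite is more delicate. Folkman \cite{Fol} proved that the finite $K_n$-free graphs form an indivisible age, and the indivisibility of the homogeneous representative of this age was obtained much later, by Komj\'ath and R\"odl \cite{KR} for $n=3$ and by El-Zahar and Sauer \cite{ES89} in general. El-Zahar and Sauer \cite{ES93} then found homogeneous directed graphs which are divisible although their ages are indivisible. More on this phenomenon can be found in \cite{Sau}, and Hu \cite{Hu} gives a homogeneous structure of finite signature in which a point has infinite big Ramsey degree.

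These negative results concern a particular representative, and leave room for a better one. Thus the question arises: \emph{does every indivisible age have an indivisible representative?} Metric spaces show that the signature matters. Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} proved that the finite metric spaces with distances in a given countable set $V$ form an indivisible age, and that this age has an indivisible representative exactly when $V$ is bounded. For ultrametric spaces, they proved that the distance sets of the indivisible ones are those with a largest element \cite{DLPS2}. In both cases the obstruction requires infinitely many distances, hence infinitely many relations. The question is therefore about finite signatures. As far as we know, it goes back to the work of Pouzet \cite{Pou} and Fra\"\i ss\'e \cite{Fra} on indivisible relations and ages, and no answer has been published.

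We show that the answer is negative. There is an indivisible age of $4$-uniform hypergraphs with no indivisible representative of any cardinality; in fact a vertex has infinite big Ramsey degree in each representative (Theorem \ref{thm:four}). The example is sharp in two respects. The answer is positive if all relations have arity at most three (Theorem \ref{thm:three}). It is also positive, in every arity, for the age of an $\aleph_0$-categorical structure, and in particular for every age with the amalgamation property (Theorem \ref{thm:cat}). The latter result needs no hypothesis on the Ramsey degrees of larger substructures, which can be infinite for $\aleph_0$-categorical structures \cite{EHN}. We deduce a description of all the signatures, finite or not, for which the answer is positive (Corollary \ref{cor:signature}). We were not able to check the original wording of the question in \cite{Pou} and \cite{Fra}, and for the same reason we claim no priority for Theorem \ref{thm:three}, whose proof is elementary.

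Section 1 contains the terminology and the case of arity at most three. Section 2 deals with $\aleph_0$-categorical structures. The counterexample occupies Section 3, which depends only on Subsection \ref{sub:ages}.

\section{Ages, bands and indivisibility}

\subsection{Indivisible ages}\label{sub:ages}
All structures are relational, and we identify a subset of a structure with the substructure induced on it. A \emph{copy} of $A$ is the range of an embedding of $A$. A \emph{local isomorphism} of $M$ is an isomorphism between two substructures of $M$. Tuples are finite, non-empty and without repetitions. Two tuples $\bar a,\bar b$ disjoint from a finite set $F\subseteq M$ have the same \emph{type over $F$}, in symbols $\tp(\bar a/F)=\tp(\bar b/F)$, if the map which fixes $F$ pointwise and sends $\bar a$ to $\bar b$ is a local isomorphism.

By an \emph{age} we mean the age of an infinite structure. We write $B\rightarrow (A)_k$ if every colouring of $B$ with at most $k$ colours admits a monochromatic copy of $A$.

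\begin{definitions}
An age $\A$ is \emph{indivisible} if for every $A\in\A$ there is $B\in\A$ such that $B\rightarrow(A)_2$. A subset of a representative of $\A$ is \emph{full} if its age is $\A$.
\end{definitions}

The next lemma is well known, see \cite{ES91,Sau}. By compactness, its second item characterizes the indivisible ages.

\begin{lemma}\label{lem:basic}
Let $M$ be a representative of an indivisible age $\A$.
\begin{enumerate}
\item For every $A\in\A$ and $k\geq 1$ there is $B\in \A$ such that $B\rightarrow(A)_k$.
\item If $Y\cup Z$ is a full subset of $M$, then $Y$ or $Z$ is full. In particular, a full set remains full when finitely many points are deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1). If $C\rightarrow(B)_2$ and $B\rightarrow(A)_k$, then $C\rightarrow(A)_{k+1}$.

Item (2). Otherwise some $A\in\A$ embeds neither into $Y$ nor into $Z$, because any two members of $\A$ embed into a third. Then no $B$ with $B\rightarrow(A)_2$ embeds into $Y\cup Z$.
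\end{proof}

\subsection{Bands}
Until the end of this section, $\A$ is an indivisible age whose signature consists of finitely many symbols, each of arity at most three.

\begin{definitions}
A \emph{band} over a structure $A$ is a structure $S$ on $A\times\omega$ whose finite substructures belong to $\A$ and which satisfies the following conditions.
\begin{enumerate}
\item[(B1)] For each $i$, the map $a\mapsto(a,i)$ is an embedding of $A$. Its range is the \emph{level} $i$.
\item[(B2)] If $f$ is a strictly increasing map from a set $J\subseteq\omega$ into $\omega$, then $(a,i)\mapsto(a,f(i))$ is a local isomorphism with domain $A\times J$.
\item[(B3)] Any two elements of a level have the same type over each finite set disjoint from that level.
\end{enumerate}
Let $S$ and $T$ be bands over $A$ and $B$. A \emph{morphism} from $S$ to $T$ is a map $u:A\rightarrow B$ such that $(a,i)\mapsto(u(a),i)$ embeds $S$ into $T$. We write $T\Rightarrow S$ if for every $2$-colouring of $B$ there is such a morphism with monochromatic range.
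\end{definitions}

If $T$ is a band over $B$, each embedding of $A$ into $B$ is a morphism from exactly one band over $A$ to $T$, obtained by pulling $T$ back.

\begin{lemma}\label{lem:bands}
For each $A\in\A$, the set of bands over $A$ is finite and non-empty.
\end{lemma}

\begin{proof}
By (B2) and the bound on the arities, a band is determined by its first three levels. Hence there are finitely many. For the existence, fix a representative $M$ of $\A$.

\begin{claim}\label{claim:copies}
Let $0\leq r\leq N$. For every $A\in\A$ there are disjoint copies $X_1,\dots,X_N$ of $A$ in $M$ such that, for $1\leq i\leq r$, all elements of $X_i$ have the same type over $\bigcup_{j\neq i}X_j$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:copies}.}
We use induction on $r$. The case $r=0$ follows from Lemma \ref{lem:basic}(2). Let $r>0$, let $t$ bound the number of types of a point over a set of $(N-1)|A|$ elements, and let $B\in\A$ satisfy $B\rightarrow(A)_t$. Apply the induction hypothesis to $B$ and $r-1$, obtaining $Y_1,\dots,Y_N$. For $j\neq r$, choose any copy $X_j\subseteq Y_j$ of $A$. Colour the elements of $Y_r$ by their types over $\bigcup_{j\neq r}X_j$, and let $X_r\subseteq Y_r$ be a monochromatic copy of $A$. The conditions for $i<r$ are inherited from the sets $Y_j$.
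\hfill$\Box$
\smallskip

With $r=N$ we get a member of $\A$ on $A\times\{1,\dots,N\}$ which satisfies (B1) and (B3). Colour each set $J$ of at most three indices by the structure induced on $A\times J$, transported to $A\times\{0,\dots,|J|-1\}$ by the increasing bijection. Given $n$, Ramsey's theorem provides, for $N$ large, a set of $n$ indices on which the colour of $J$ depends only on $|J|$. Thus, for each $n\geq 3$, some member of $\A$ on $A\times\{0,\dots,n-1\}$ satisfies (B1), (B2) and (B3) with $n$ in place of $\omega$. Infinitely many of these structures agree on their first three levels. By (B2) they extend one another, and their union is a band.
\end{proof}

\begin{lemma}\label{lem:sequence}
There are bands $S_n$ over structures $A_n\in\A$, for $n<\omega$, such that $S_{n+1}\Rightarrow S_n$ for every $n$ and every member of $\A$ embeds into some $A_n$.
\end{lemma}

\begin{proof}
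List the members of $\A$ up to isomorphism. Choose $A_n\in\A$ inductively, so that $A_n$ contains a copy of the $n$-th member and $A_{n+1}\rightarrow(A_n)_{2^{k_n}}$, where $k_n$ is the number of bands over $A_n$.

Let $T$ be a band over $A_{n+1}$. We check that $T\Rightarrow S$ for some band $S$ over $A_n$. If not, choose for each $S$ a $2$-colouring $\chi_S$ of $A_{n+1}$ witnessing the failure. Some embedding $u:A_n\rightarrow A_{n+1}$ has a range on which all the $\chi_S$ are constant. Since $u$ is a morphism from some $S$ to $T$, this contradicts the choice of $\chi_S$. Now Lemma \ref{lem:bands} and K\H{o}nig's lemma give the required sequence.
\end{proof}

\subsection{Ages of arity at most three}
The last step of the next proof, in which one keeps infinitely many pieces of the same colour, is the argument used for metric spaces in \cite{DLPS} and for ultrametric spaces in \cite{DLPS2}. There the pieces are at a constant distance from each other; here they are levels of a band.

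\begin{theorem}\label{thm:three}
In a finite signature of arity at most three, every indivisible age has a countable indivisible representative.
\end{theorem}

\begin{proof}
Take $S_n$ and $A_n$ as in Lemma \ref{lem:sequence}. After renaming elements, we may assume that $A_n\subseteq A_{n+1}$ and that the inclusion is a morphism. Then $S:=\bigcup_n S_n$ is a band over $\bigcup_n A_n$. Let $M$ be the substructure of $S$ induced on $\bigcup_n (A_n\times\{n\})$. Its age is $\A$.

\begin{claim}\label{claim:levelwise}
Let $f:\omega\rightarrow\omega$ be strictly increasing and, for each $n$, let $u_n$ be a morphism from $S_n$ to $S$. Then $h(a,n):=(u_n(a),f(n))$ defines an embedding of $M$ into $S$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:levelwise}.}
It is enough to show that $h$ is a local isomorphism on each non-empty set $Z\subseteq M$ of at most three points. There is a level $m$ which meets $Z$ and such that every other level contains at most one point of $Z$. Fix $c\in A_m$. Let $\pi$ be the map on $Z$ which fixes the points of level $m$ and sends $(a,n)$ to $(c,n)$ for $n\neq m$. Applying (B3) once for each moved point, we see that $\pi$ is a local isomorphism of $S$. For the same reason, so is the map $\pi'$ on $h(Z)$ which fixes the points of level $f(m)$ and sends $(u_n(a),f(n))$ to $(u_m(c),f(n))$ for $n\neq m$. By (B2), the map $g(a,i):=(u_m(a),f(i))$ is a local isomorphism with domain $A_m\times\omega$. Since $\pi'\circ h=g\circ\pi$ on $Z$, the claim follows.
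\hfill$\Box$
\smallskip

Colour $M$ with two colours. For each $i\geq1$ there is a morphism $w_i$ from $S_{i-1}$ to $S_i$ such that $w_i(A_{i-1})\times\{i\}$ is monochromatic. Choose indices $1\leq f(0)<f(1)<\cdots$ for which the colour is the same. As $f(n)>n$, we may let $u_n$ be the restriction of $w_{f(n)}$ to $A_n$. The embedding given by Claim \ref{claim:levelwise} maps $M$ onto a monochromatic subset of $M$.
\end{proof}

\section{Ages of $\aleph_0$-categorical structures}

In this section the arities are arbitrary.

\begin{theorem}\label{thm:cat}
If the age of an $\aleph_0$-categorical structure of finite signature is indivisible, then it has a countable indivisible representative.
\end{theorem}

The main case is that of a \emph{homogeneous} structure, that is, a countable structure in which every local isomorphism with finite domain extends to an automorphism. In the next two subsections, $U$ is an infinite homogeneous structure whose age $\A$ is indivisible. Its signature may be infinite, but we assume that for each $n$ there are only finitely many types of $n$-tuples over $\emptyset$. The same then holds over every finite set.

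\subsection{Large types}
The following notion is a form, with parameters, of the ordering property and of its link with minimal flows \cite{KPT}.

\begin{definitions}
Let $F\subseteq U$ be finite. For $X\subseteq U$, let $T(X/F)$ be the set of types over $F$ of tuples from $X\setminus F$. A \emph{trace over $F$} is a set $T(X/F)$ with $X$ full. A type over $F$ is \emph{large} if it belongs to a trace which is minimal for inclusion.
\end{definitions}

By homogeneity, a local isomorphism $f$ with domain $F$ transports each type $\tau$ over $F$ to a type $f(\tau)$ over $f(F)$, and $f(\tau)$ is large whenever $\tau$ is.

\begin{lemma}\label{lem:minimal}
Every trace over $F$ includes a minimal trace. Every minimal trace is of the form $T(X/F)$, where $X$ is a copy of $U$ disjoint from $F$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the intersection of a non-empty chain of traces. We find a copy $X$ of $U$, disjoint from $F$, with $T(X/F)\subseteq\mathcal T$. The first assertion then follows by Zorn's lemma, and the second by taking a chain with one element.

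Let $z_0,z_1,\dots$ enumerate $U$. Let $P_n$ be the set of types over $F$ of those tuples from $U\setminus F$ which have the same type over $\emptyset$ as $(z_0,\dots,z_n)$. This set is finite and meets every trace, so it meets $\mathcal T$. Moreover $\mathcal T$, like every trace, is closed under permuting and deleting coordinates. By K\H{o}nig's lemma there are $p_n\in P_n\cap\mathcal T$ such that each $p_{n+1}$ extends $p_n$. By homogeneity we can choose $x_0,x_1,\dots$ successively so that $(x_0,\dots,x_n)$ realizes $p_n$. The set $X:=\{x_n:n<\omega\}$ is as required.
\end{proof}

\begin{lemma}\label{lem:large}
Let $C\subseteq U$ be a copy of $U$, let $F\subseteq C$ be finite and let $\tau$ be a large type over $F$.
\begin{enumerate}
\item There is a copy $D\subseteq C$ of $U$ such that $\tau$ is realized in every full subset of $D$.
\item If $E$ is finite and $F\subseteq E\subseteq U$, then $\tau$ is realized by a tuple from $C\setminus E$ whose type over $E$ is large.
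\end{enumerate}
\end{lemma}

\begin{proof}
Item (1). Let $\mathcal S=T(X/F)$ be a minimal trace containing $\tau$, with $X$ a copy of $U$ disjoint from $F$. By homogeneity, there is an isomorphism $g$ from $U$ onto $C$ which fixes $F$ pointwise. Set $D:=g(X)$, so that $T(D/F)=\mathcal S$. If $Y\subseteq D$ is full, then $T(Y/F)$ is a trace included in $\mathcal S$, hence equal to $\mathcal S$.

Item (2). The trace $T(D/E)$ includes a minimal trace $T(Y/E)$, with $Y$ a copy of $U$ disjoint from $E$. Each tuple from $Y$ has the same type over $E$, and therefore over $F$, as some tuple from $D\setminus E$. Thus $T(Y/F)\subseteq\mathcal S$, and equality holds by minimality. So some tuple from $Y$ realizes $\tau$. Its type over $E$ is large and is realized in $D\setminus E$.
\end{proof}

\subsection{Construction of a representative}
For each finite $F\subseteq U$ and each large type $\tau$ over $F$, fix a copy $D_\tau$ of $U$ as in Lemma \ref{lem:large}(1), applied with $C=U$. These copies form a countable family $\C$.

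\begin{definition}
Let $(\bar b_n)_{n<\omega}$ be a sequence of disjoint tuples from $U$, and let $E_n$ be the set of entries of $\bar b_0,\dots,\bar b_{n-1}$. The sequence is \emph{large} if $\tp(\bar b_n/E_n)$ is large for every $n$. Its \emph{union} is $\bigcup_nE_n$.
\end{definition}

\begin{lemma}\label{lem:embed}
Let $M$ be the union of a large sequence and let $X\subseteq U$. If $X\cap C$ is full for every $C\in\C$, then $M$ embeds into $X$.
\end{lemma}

\begin{proof}
Suppose that $f$ embeds $E_n$ into $X$. The type $\tau:=f(\tp(\bar b_n/E_n))$ is large, so it is realized in the full set $X\cap D_\tau$. Sending $\bar b_n$ to such a realization extends $f$ to an embedding of $E_{n+1}$ into $X$. We start with the empty map and take the union.
\end{proof}

\begin{lemma}\label{lem:self}
There is a large sequence whose union $M$ is full and embeds into $M\cap C$ for every $C\in\C$.
\end{lemma}

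\begin{proof}
Assign to each even integer a non-empty member of $\A$, in such a way that every isomorphism type occurs. Assign to each odd integer a member of $\C$, in such a way that every member occurs infinitely often. We choose $\bar b_n$ at stage $n$. At the same time we build, for each $C\in\C$, a map $f_C$ which is initially empty. When stage $n$ begins, $f_C$ will be an embedding of $E_k$ into $C\cap E_n$, where $k$ is the number of earlier stages to which $C$ was assigned.

Suppose that $n$ is even, and let $A$ be the structure assigned to it. Take a full set $X$, disjoint from $E_n$, for which $T(X/E_n)$ is minimal, and let $\bar b_n$ enumerate a copy of $A$ in $X$.

Suppose that $n$ is odd, let $C$ be the copy assigned to it, and let $k$ be as above. Since $k<n$, the tuple $\bar b_k$ is already defined, and $\tau:=f_C(\tp(\bar b_k/E_k))$ is a large type over a subset of $C\cap E_n$. By Lemma \ref{lem:large}(2), we may choose a realization $\bar b_n$ of $\tau$ in $C\setminus E_n$ whose type over $E_n$ is large. Extend $f_C$ by sending $\bar b_k$ to $\bar b_n$.

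The even stages make $M$ full. The odd stages make each $f_C$ an embedding of $M$ into $M\cap C$.
\end{proof}

\begin{proposition}\label{prop:homogeneous}
The structure $M$ of Lemma \ref{lem:self} is an indivisible representative of $\A$.
\end{proposition}

\begin{proof}
Let $X_0,X_1$ partition $M$. If $X_0\cap C$ is full for every $C\in\C$, then $M$ embeds into $X_0$ by Lemma \ref{lem:embed}. Otherwise, take $C\in\C$ such that $X_0\cap C$ is not full, and an embedding $f$ of $M$ into $M\cap C$. The set $Y:=f^{-1}(X_0)$ embeds into $X_0\cap C$, so it is not full. For every $D\in\C$ the set $M\cap D$ contains a copy of $M$ and is therefore full. By Lemma \ref{lem:basic}(2), $(M\setminus Y)\cap D$ is full too. By Lemma \ref{lem:embed}, $M$ embeds into $M\setminus Y$, which $f$ maps into $X_1$.
\end{proof}

\subsection{Reduction to the homogeneous case}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
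Let $\A$ be the given age. Saracino \cite{Sar} proved that a countable $\aleph_0$-categorical theory without finite models has an $\aleph_0$-categorical model companion. Hence $\A$ has a countable representative $U_0$ whose theory is $\aleph_0$-categorical and model complete. By the Ryll-Nardzewski theorem, the automorphism group of $U_0$ has finitely many orbits on $n$-tuples for each $n$, and each orbit is definable. By model completeness, it is definable by an existential formula. Let $U$ be the expansion of $U_0$ by one relation for each orbit. Then $U$ is homogeneous and has finitely many types of $n$-tuples for each $n$.

The age of $U$ is indivisible. Indeed, let $\bar a$ enumerate a finite substructure $A$ of $U$. Let $A'\subseteq U_0$ consist of $\bar a$ together with witnesses for an existential formula defining the orbit of $\bar a$. Every embedding of $A'$ into $U_0$ keeps $\bar a$ in its orbit, and so restricts to an embedding of $A$ into $U$. Consequently, a finite set $B$ which satisfies $B\rightarrow(A')_2$ in $U_0$ satisfies $B\rightarrow(A)_2$ in $U$.

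By Proposition \ref{prop:homogeneous}, the age of $U$ has a countable indivisible representative. Its reduct to the original signature is indivisible and has age $\A$.
\end{proof}

\section{An indivisible age without indivisible representatives}

A \emph{$4$-graph} is a set of vertices together with a set of $4$-element subsets, called \emph{edges}. The other $4$-element subsets are \emph{non-edges}. We view it as a structure with one quaternary relation, so that embeddings preserve both edges and non-edges. Our main result is the following.

\begin{theorem}\label{thm:four}
There is an indivisible age $\Adm$ of $4$-graphs with the following property. If $M$ and $N$ are representatives of $\Adm$, of any cardinalities, and $k\geq1$, then $N$ has a finite colouring under which every copy of $M$ receives more than $k$ colours. In particular, no representative of $\Adm$ is indivisible.
\end{theorem}

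Certain pairs of vertices will carry a value, which is a set of integers. A finite $4$-graph reveals only a finite part of each value, and the freedom to alter the rest makes the age indivisible (Proposition \ref{prop:age}). A representative, on the other hand, reveals each value entirely, so that embeddings must preserve values. We arrange that the pairs of a given value form a forest (Lemma \ref{lem:forest}), and we colour these forests.

\subsection{Families of large girth}
Let $\B$ be a finite family of finite sets, called \emph{blocks}. It has \emph{girth greater than $g$} if the bipartite incidence graph between points and blocks has no cycle of length at most $2g$. Two distinct points are \emph{collinear} if some block contains both.

\begin{fact}\label{fact:girth}
Let $\B$ have girth greater than $g$, where $g\geq4$. Then two distinct blocks share at most one point, and every cycle of length at most $g$ in the collinearity graph lies in one block. In particular, pairwise collinear points lie in one block, and a point outside a block is collinear with at most one point of that block.
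\end{fact}

\begin{proof}
Two blocks with two common points would give a cycle of length $4$ in the incidence graph. Let $(x_i)$, with $i$ taken modulo $\ell\leq g$, be a cycle of the collinearity graph, and let $B_i$ be the block containing $x_i$ and $x_{i+1}$. If $B_{i-1}\neq B_i$, then $B_i,x_{i+1},B_{i+1},\dots,x_{i-1},B_{i-1}$ is a walk of length $2\ell-2$ which joins two distinct neighbours of $x_i$ and avoids $x_i$. This yields a cycle of length at most $2\ell$ in the incidence graph. Hence all the $B_i$ are equal. The last assertions follow by considering triangles.
\end{proof}

\begin{notations}
By a theorem of Erd\H{o}s and Hajnal \cite{EH}, for each $g\geq4$ there is a finite family $\B_g$ of $g$-element sets, of girth greater than $g$, such that every $2$-colouring of $\bigcup\B_g$ has a monochromatic block. We fix such families and define an increasing sequence of integers by
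\[
n_4:=0,\qquad n_{g+1}:=n_g+|\B_g|.
\]
We write $[n]$ for $\{1,\dots,n\}$.
\end{notations}

\subsection{Rings and admissible $4$-graphs}

\begin{definitions}
Let $n\geq0$. The vertex set of the \emph{ring} $R_n$ is the union of $n+35$ disjoint pairs $P_i$, indexed by the integers modulo $n+35$. Its non-edges are the sets $P_i\cup P_{i+1}$; all other $4$-element subsets are edges. An \emph{$n$-link} of a $4$-graph $H$ is the image of some $P_i$ under an embedding of $R_n$ into $H$.
\end{definitions}

The number $35$ is chosen because every graph with at least $\binom{8}{4}=70$ vertices has a clique or an independent set of size five.

\begin{fact}\label{fact:ring}
Any five vertices of a ring include at most one non-edge. The ring $R_n$ has no $m$-link for $m\neq n$, and its $n$-links are the pairs $P_i$.
\end{fact}

\begin{proof}
Two distinct non-edges cover at least six vertices. The intersection graph of the non-edges of $R_n$ is a cycle of length $n+35$. An embedding of $R_m$ into $R_n$ induces an injective homomorphism between these cycles, so $m=n$. Such an embedding permutes the pairs $P_i$, since these are the non-empty intersections of two distinct non-edges.
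\end{proof}

The $0$-links of a $4$-graph form an ordinary graph on its vertices. A \emph{cycle of $0$-links} is a cycle of this graph.

\begin{definition}
A finite $4$-graph $H$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] no pair is both an $m$-link and an $n$-link of $H$ with $m\neq n$,
\end{enumerate}
and if there is a map $v$, called a \emph{valuation}, which assigns a set of positive integers to each $0$-link of $H$ in such a way that:
\begin{enumerate}
\item[(A2)] if $e$ is a $0$-link and $p$ is an $n$-link disjoint from $e$, with $n\geq1$, then $e\cup p$ is an edge if and only if $n\in v(e)$;
\item[(A3)] for each $g\geq4$, there is no cycle of $0$-links of length at most $g$ along which $v(e)\cap[n_g]$ is constant.
\end{enumerate}
We denote by $\Adm$ the class of admissible $4$-graphs.
\end{definition}

The valuation is not part of the structure. An $n$-link of a substructure of $H$ is an $n$-link of $H$, so $\Adm$ is closed under substructures. By Fact \ref{fact:ring}, it contains all the rings.

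\begin{lemma}\label{lem:glue}
Let $\B$ have girth greater than $4$. Suppose that each block $B$ carries a $4$-graph $H_B$ and a map $v_B$ satisfying {\rm(A1)} and {\rm(A2)}. Then there is a $4$-graph $H$ on $\bigcup\B$ such that:
\begin{enumerate}
\item $H$ induces $H_B$ on each block $B$;
\item for each $n$, the $n$-links of $H$ are exactly the $n$-links of the $4$-graphs $H_B$;
\item $H$ and $v:=\bigcup_B v_B$ satisfy {\rm(A1)} and {\rm(A2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair lies in at most one block, so $v$ is well defined. Let $Q$ be a set of four points. If $Q$ lies in a block $B$, make it an edge exactly when it is an edge of $H_B$. This gives Item (1). If $Q$ lies in no block, it has at most one partition into two collinear pairs, since two such partitions would form a cycle of length $4$, contrary to Fact \ref{fact:girth}. Make $Q$ an edge exactly when this partition exists and consists of a $0$-link $e$ of some $H_B$ and an $n$-link of some $H_{B'}$, with $n\in v(e)$.

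Item (2). It suffices to show that every copy $W$ of a ring in $H$ lies in one block. Every edge of $H$ is a union of two disjoint collinear pairs. Hence four points form a non-edge as soon as one of them is collinear with none of the other three. By Fact \ref{fact:ring}, it follows that $W$ does not contain five pairwise non-collinear points. Since $|W|\geq70$, it contains five pairwise collinear points, and these lie in a block $B$. Suppose that $w\in W\setminus B$. By Fact \ref{fact:girth}, four of these five points are not collinear with $w$. Together with $w$ they form a set of five vertices which includes four non-edges, contrary to Fact \ref{fact:ring}. Thus $W\subseteq B$.

Item (3). Condition (A1) follows from Item (2), because a pair lies in at most one block. Let $e$ be a $0$-link and let $p$ be an $n$-link disjoint from $e$, with $n\geq1$. If $e\cup p$ lies in a block $B$, then $e$ and $p$ are links of $H_B$ and we apply (A2) in $H_B$. Otherwise $\{e,p\}$ is the partition used to define $H$ on $e\cup p$. In view of (A1), that set was made an edge exactly when $n\in v(e)$.
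\end{proof}

Placing a copy of a structure on each block of a family of large girth is the method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. In the next proof, the copies are isomorphic but their valuations differ.

\begin{proposition}\label{prop:age}
The class $\Adm$ is an indivisible age.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:glue} to finitely many disjoint admissible $4$-graphs, equipped with valuations. Each cycle of $0$-links of the result lies in one of them, so (A3) holds and the result is admissible. Thus any two members of $\Adm$ embed into a third. As $\Adm$ is closed under substructures, has countably many isomorphism types and has arbitrarily large members, it is the age of a countably infinite $4$-graph.

Let $A\in\Adm$ and let $v$ be a valuation of $A$. Choose $g\geq\max\{4,|A|\}$ so large that $A$ has no $n$-link with $n>n_g$. By the previous paragraph, applied to $A$ and some one-vertex $4$-graphs, we can enlarge $A$ without creating links. So we may assume that $|A|=g$. Enumerate $\B_g$ as $B_1,\dots,B_r$, where $r=n_{g+1}-n_g$. Put a copy of $A$ on each $B_i$ and, identifying this copy with $A$, set
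\[
v_i(e):=\bigl(v(e)\cap[n_g]\bigr)\cup\{n_g+i\}.
\]
By the choice of $g$, the map $v_i$ satisfies (A2). Let $H$ be given by Lemma \ref{lem:glue}, and let $v':=\bigcup_iv_i$. The choice of $\B_g$ ensures that $H\rightarrow(A)_2$.

It remains to verify (A3) for $v'$. Suppose that $v'(e)\cap[n_h]$ is constant along a cycle of $0$-links of length at most $h$, where $h\geq4$.

{\bf Case 1.} $h\leq g$. By Fact \ref{fact:girth}, the cycle lies in one block $B_i$. Since $v_i(e)\cap[n_h]=v(e)\cap[n_h]$, this contradicts (A3) for $v$ and $h$.

{\bf Case 2.} $h>g$. Now $n_h\geq n_g+r$, so $v'(e)\cap[n_h]$ determines the block containing $e$. Again the cycle lies in one block. Its length is therefore at most $g$, and $v(e)\cap[n_g]$ is constant along it. This contradicts (A3) for $v$ and $g$.
\end{proof}

\subsection{Divisibility of the representatives}
Let $N$ be a representative of $\Adm$, let $e$ be a $0$-link of $N$ and let $n\geq1$. Since $R_n$ embeds into $N$, some $n$-link $p$ of $N$ is disjoint from $e$. If $p'$ is another one, consider a finite substructure of $N$ containing rings which witness that $e$, $p$ and $p'$ are links. It is admissible, so by (A2) the set $e\cup p$ is an edge if and only if $e\cup p'$ is an edge. This justifies the following definition.

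\begin{definition}
The \emph{value} $\val_N(e)$ is the set of integers $n\geq1$ such that $e\cup p$ is an edge for some, equivalently for every, $n$-link $p$ of $N$ disjoint from $e$.
\end{definition}

\begin{lemma}\label{lem:forest}
Let $M$ and $N$ be representatives of $\Adm$.
\begin{enumerate}
\item If $f$ embeds $M$ into $N$ and $e$ is a $0$-link of $M$, then $f(e)$ is a $0$-link of $N$ and $\val_N(f(e))=\val_M(e)$.
\item For every set $s$, the $0$-links of $N$ of value $s$ form a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1). Embeddings send $n$-links to $n$-links. Given $n\geq1$, choose an $n$-link $p$ of $M$ disjoint from $e$. Then $e\cup p$ is an edge of $M$ if and only if $f(e)\cup f(p)$ is an edge of $N$.

Item (2). Suppose that some $0$-links of value $s$ form a cycle, of length at most $g$ say, with $g\geq4$. Let $H$ be a finite substructure of $N$ containing a witnessing copy of $R_0$ for each link of the cycle, and a copy of $R_n$ for each $n\in[n_g]$. Let $v$ be a valuation of $H$. For each link $e$ of the cycle and each $n\in[n_g]$, some $n$-link of $H$ is disjoint from $e$. Hence (A2) gives $v(e)\cap[n_g]=s\cap[n_g]$. This contradicts (A3).
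\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The age $\Adm$ is indivisible by Proposition \ref{prop:age}. Let $M$, $N$ and $k$ be given. By Lemma \ref{lem:basic}(1), $M$ has a finite substructure $A$ such that $A\rightarrow(R_0)_k$. Let $s_1,\dots,s_r$ be the values, computed in $M$, of the $0$-links of $A$. A forest is bipartite, so by Lemma \ref{lem:forest}(2) there are colourings $\chi_j:N\rightarrow\{0,1\}$ such that $\chi_j$ separates the two vertices of every $0$-link of value $s_j$. Set $\chi:=(\chi_1,\dots,\chi_r)$.

Let $f$ embed $M$ into $N$. By Lemma \ref{lem:forest}(1), no $0$-link of $A$ is monochromatic for $\chi\circ f$. Hence no copy of $R_0$ in $A$ is monochromatic, and $\chi\circ f$ takes more than $k$ values on $A$.

Finally, an indivisible structure has a monochromatic copy of itself under every finite colouring, by induction on the number of colours. Taking $N=M$ and $k=1$, we see that $M$ is not indivisible.
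\end{proof}

\subsection{Arbitrary signatures}

\begin{corollary}\label{cor:signature}
For a relational signature $L$, the following properties are equivalent:
\begin{enumerate}
\item[(i)] Every indivisible age of $L$-structures has an indivisible representative.
\item[(ii)] $L$ has no symbol of arity at least four, and only finitely many symbols of arity two or three.
\end{enumerate}
\end{corollary}

\begin{proof}
(ii)$\Rightarrow$(i). In a representative of an indivisible age, each unary relation is empty or total, by Lemma \ref{lem:basic}(2). We may therefore discard the unary symbols and apply Theorem \ref{thm:three}.

(i)$\Rightarrow$(ii). A symbol can encode a relation of smaller arity by ignoring its last coordinates, and unused symbols can be interpreted as empty. This coding does not change embeddings, and a structure whose finite substructures are codes is itself a code. If $L$ has a symbol of arity at least four, it encodes $4$-graphs, and (i) fails by Theorem \ref{thm:four}. If $L$ has infinitely many symbols of arity at least two, it encodes metric spaces with integer distances, with one symbol for each distance. By \cite{DLPS}, the finite spaces of this kind form an indivisible age, whereas every unbounded metric space is divisible. So (i) fails again.
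\end{proof}

\end{document}
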